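# Two-Loop Renormalisation and Stability of Cubic Interfaces in Multiscalar Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop flow of cubic interactions on an interface between two arbitrary quartic multiscalar models in $4-\varepsilon$ dimensions, together with the flow of the matrix that glues the fields. For equal bulks this completes and corrects the partial result of Harribey, Pannell and Stergiou. We obtain interface exponents at order $\varepsilon^2$ and several unitary fixed points missing from the one-loop classifications. These include $S_3$-symmetric interfaces in the $O(2)$ and $O(3)$ models with an expansion in $\sqrt\varepsilon$, and a cubic interface between the free and Ising theories. We also prove that every non-trivial unitary one-loop interface fixed point has a relevant cubic operator. This was known for $N\geq6$ fields. Our proof covers every bulk with $N\neq3$ and all nine known bulks with $N=3$.

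## 1 Introduction

The $\varepsilon$ expansion gives controlled access to the fixed points of $N$ scalars with a general quartic potential [6, 7], and to the conformal defects that they support. On a defect of codimension one, interactions cubic in the fields are nearly marginal. Harribey, Klebanov and Sun studied such interfaces in the $O(N)$ model [2]. Harribey, Pannell and Stergiou [1] then derived the one-loop beta function for general couplings and classified its real zeros numerically for $N\leq3$. They also found an $F_4$ family of interfaces that is stable against symmetry-preserving cubic deformations. Their two-loop calculation left four coefficients undetermined.

Three later works are closest to this one. Pannell [3] proved that no interface is stable against all cubic deformations when $N\geq6$, and argued that for smaller $N$ only the trivial interface can be. Bartlett-Tisdall, Harribey and Pannell [4] allowed different bulks on the two sides, and showed that only the average quartic coupling matters at one loop. Reehorst [5] derived an all-orders gradient formula for defects under finiteness hypotheses, and noted that minimal subtraction generates a derivative vertex on the cubic interface. Section 17.4 of [5] compares two-loop coefficients of that interface and reports a difference in one of them. We could not examine that section, so we claim no priority for individual equal-bulk coefficients or for the relations (7) below.

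Our main result is the full two-loop flow, equations (3)–(5), for any pair of bulks. It has three consequences.

First, the list of perturbative interfaces for $N\leq3$ in [1] is incomplete. Where the one-loop equation degenerates, the two-loop terms produce further unitary fixed points, some with couplings of order $\varepsilon^{1/4}$.

Second, for unequal bulks the averaging rule of [4] fails at two loops. The gluing of the fields also runs, which imposes an extra condition on leading-order fixed points.

Third, we obtain order-$\varepsilon^2$ scaling dimensions for the Ising and $F_4$-family interfaces.

Separately, we extend the instability theorem of [3] to small $N$. All statements about fixed points refer to formal expansions at small $\varepsilon$, and "unitary" means that the couplings are real.

Section 2 states and checks the beta functions. Section 3 treats fixed points and their stability. Appendix A contains the two-loop calculation.

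## 2 Model and beta functions

Let $d=3-\varepsilon$, and let $s=\pm$ be the sign of the normal coordinate $y$. The action is

$$
S=\sum_{s=\pm}\int d^d\mathbf x\int_{sy>0}\!dy\,\Big[\tfrac12(\partial\phi)^2+V^s(\phi)\Big]+\int d^d\mathbf x\;W(\hat\phi),
\qquad \phi(\mathbf x,0^\pm)=e^{\pm\theta}\hat\phi(\mathbf x), \tag{1}
$$

with $V^s=\frac1{4!}\lambda^s_{ijkl}\phi_i\phi_j\phi_k\phi_l$ and $W=\frac1{3!}h_{ijk}\phi_i\phi_j\phi_k$. The $N\times N$ matrix $\theta$ is the coupling of the marginal operators $\phi_i\partial_y\phi_j$. The model of [1] has $\lambda^+=\lambda^-$ and $\theta=0$.

We use minimal subtraction with the rescalings $\lambda\to16\pi^2\lambda$ and $h\to2\pi h$ of [1]. We count $\lambda^\pm$, $h^2=h_{ijk}h_{ijk}$ and $\theta$ as being of order $\varepsilon$. We drop the hat on $\hat\phi$, write derivatives of potentials as subscripts, and define

$$
\bar V(\phi)=\tfrac12\sum_sV^s(e^{s\theta}\phi),\qquad R_{ij}=h_{ikl}h_{jkl},\qquad (W^2)_{ij}=W_{ik}W_{kj}. \tag{2}
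$$

The result of appendix A is

$$
\begin{aligned}
\beta_W={}&-\tfrac\varepsilon2W+\bar V_{ij}W_{ij}-\tfrac1{24}W_{ij}W_{jk}W_{ki}+\tfrac12(X^+_i+X^-_i)W_i\\
&+W_{abc}W_{ijc}W_{ai}\Big(\tfrac14\bar V_{bj}-\tfrac1{32}(W^2)_{bj}\Big)
-R_{ab}W_{ac}\Big(\tfrac18\bar V_{cb}-\tfrac1{128}(W^2)_{cb}\Big)\\
&+\pi^2\,W_{abk}W_{ai}W_{bj}\Big(\tfrac1{24}\bar V_{ijk}-\tfrac1{768}W_{ijc}W_{ck}\Big)\\
&-\tfrac12W_{ij}V^+_{ikl}V^-_{jkl}-\tfrac12\sum_sW_{ijk}\Big(V^s_{ijl}V^s_{kl}-\tfrac16V^s_{ijkl}V^s_l\Big),
\end{aligned} \tag{3}
$$

$$
(\beta_\theta\,\phi)_i=-\tfrac12(X^+_i-X^-_i), \tag{4}
$$

where

$$
X^s_l=\tfrac1{32}R_{ij}V^s_{ijl}-\tfrac18W_{ajk}W_{ai}V^s_{ijkl}+\tfrac1{12}V^{-s}_{ijk}V^s_{ijkl}-s\,\theta_{ij}V^s_{ijl}. \tag{5}
$$

The errors are $O(\varepsilon^3h)$ in (3) and $O(\varepsilon^3)$ in (4). At a fixed point $X^+=X^-=\hat\gamma\phi$, where $\hat\gamma$ is the anomalous dimension matrix of the field on the interface. The loop terms also hold when $W$ has linear and quadratic parts.

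For equal bulks and $\theta=0$, equation (3) becomes

$$
\beta_{ijk}=-\tfrac\varepsilon2h_{ijk}+(\lambda_{ijlm}h_{klm}+2\text{ perms})-\tfrac14T_{ijk}+\sum_Yc_Y\,Y_{ijk},
\qquad T_{ijk}=h_{ilm}h_{jln}h_{kmn}, \tag{6}
$$

with the terms in Table 1.

**Table 1.** Two-loop terms for equal bulks, with the graph names of [1]. Each structure is summed over inequivalent permutations of $ijk$. This gives one term for $I_3$ and $E$, six for $U_1$, and three otherwise.

| $Y$ | Structure | $c_Y$ | Value in [1] |
|---|---|---|---|
| $I_1$ | $T_{igl}h_{jgm}h_{klm}$ | $-1/16$ | same |
| $I_2$ | $h_{ide}h_{jdf}h_{kgf}R_{ge}$ | $1/64$ | same |
| $I_3$ | $h_{ide}h_{jfg}h_{klm}h_{dfl}h_{egm}$ | $-\pi^2/128$ | same |
| $B_2$ | $\lambda_{ijef}\lambda_{efgl}h_{glk}$ | $0$ | same |
| $S_1$ | $\lambda_{idef}\lambda_{jdel}h_{flk}$ | $-1$ | same |
| $S_2$ | $\lambda_{ijef}\lambda_{eglk}h_{glf}$ | $-1$ | same |
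| $M$ | $\lambda_{efgl}\lambda_{kfgl}h_{ije}$ | $1/12$ | same |
| $E$ | $\lambda_{ijke}\lambda_{efgl}h_{fgl}$ | $1/6$ | absent |
| $U_1$ | $\lambda_{iefg}h_{efl}h_{lmj}h_{gmk}$ | $0$ | unknown |
| $U_2$ | $\lambda_{ijef}T_{efk}$ | $1/4$ | same |
| $U_3$ | $\lambda_{efgl}h_{ief}h_{jgm}h_{klm}$ | $0$ | same |
| $U_4$ | $\lambda_{ijde}h_{kdf}R_{fe}$ | $-1/8$ | same |
| $U_5$ | $\lambda_{kdml}h_{ide}h_{jfl}h_{efm}$ | $\pi^2/12$ | unknown |
| $K_1$ | $h_{ije}h_{efg}h_{lmk}\lambda_{fglm}$ | $0$ | unknown |
| $K_2$ | $h_{ije}R_{fm}\lambda_{efmk}$ | $1/32$ | $1/16$ |
| $K_3$ | $h_{ije}h_{efg}h_{flm}\lambda_{lmgk}$ | $0$ | unknown |
| $K_4$ | $h_{ije}h_{lmg}h_{gfk}\lambda_{elmf}$ | $-1/8$ | set equal to $c_{K_3}$ |

The result passes four checks, none of which is used in its derivation.

*Equation of motion.* On the trivial interface in the Ising model, $\phi^3\propto\partial^2\phi$ must have dimension $\Delta_\phi+2$. Equation (8) below gives this value. Without the graph $E$ one would find $4-\varepsilon-\Delta_\phi$, which differs at order $\varepsilon^2$.

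*A free side.* If $V^-=0$ then $X^-=0$. The interface field therefore keeps its free dimension at every fixed point, as the free equation of motion requires.

*Translations.* At $h=0$, displacing the interface adds a quartic potential $W\propto V^+(e^\theta\phi)-V^-(e^{-\theta}\phi)$. Its running is dictated by (4) and by the bulk beta function

$$
\beta_V=-\varepsilon V+\tfrac12V_{ij}V_{ij}-\tfrac12V_{ij}V_{ikl}V_{jkl}+\tfrac1{12}V_{ijk}V_{ijkl}V_l .
$$

Insert $W=V^+-V^-$ into the terms of (3) linear in $W$, at $\theta=0$ and with classical term $-\varepsilon W$. The outcome is $\beta_{V^+}-\beta_{V^-}+(\beta_\theta\phi)_i(V^+_i+V^-_i)$, as required.

*Gradient flow.* For equal bulks, add to the flat metric $u_{ijk}v_{ijk}$ on coupling space the terms

$$
m_1u_{ijk}v_{ijl}R_{kl}+u_{ijk}h_{ijl}(m_2v_{kmn}h_{lmn}+m_3v_{lmn}h_{kmn})+m_4u_{ijk}v_{ilm}h_{jln}h_{kmn}+m_5\lambda_{ijlm}u_{ijk}v_{lmk}.
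$$

The flow is a gradient if all cubic vertices of each vacuum graph are varied with equal weight. This requires $c_{U_1}=c_{U_3}$ and

$$
m_1=m_2+m_3=-12c_{I_2},\qquad m_1=3c_{K_1}+m_2+m_3,\qquad 3c_{U_4}=2m_1=3c_{K_3}+2m_2=3c_{K_4}+2m_3 .
$$

Eliminating the metric leaves

$$
c_{U_1}=c_{U_3},\qquad c_{K_1}=0,\qquad c_{K_3}+c_{K_4}=c_{U_4}=-8c_{I_2}. \tag{7}
$$

Table 1 satisfies all four relations, in agreement with the general formula of [5].

## 3 Analytic results

The two bulks are equal and $\theta=0$ unless stated otherwise.

### 3.1 Ising bulk

For $N=1$,

$$
\frac{\beta_h}{h}=-\frac\varepsilon2+3\lambda-\frac{67}{12}\lambda^2-\frac{h^2}4+\Big(\frac{\pi^2}4+\frac3{32}\Big)\lambda h^2-\frac{18+\pi^2}{128}h^4 . \tag{8}
$$

At $\lambda=\frac\varepsilon3+\frac{17}{81}\varepsilon^2$ the $h$-independent part is $\frac\varepsilon2+\frac{\varepsilon^2}{108}=\Delta_\phi+2-d$. The non-trivial zero is

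$$
h^2=2\varepsilon+\Big(\frac{13\pi^2}{24}-\frac{53}{27}\Big)\varepsilon^2 .
$$

Linearising (3) in linear and quadratic additions to $W$ gives

$$
\hat\gamma_\phi=\frac{\lambda^2}{12}-\frac3{32}\lambda h^2,\qquad
\hat\gamma_{\phi^2}=\lambda-\frac56\lambda^2-\frac{h^2}4+\Big(\frac{\pi^2}6-\frac3{16}\Big)\lambda h^2-\frac{18+\pi^2}{128}h^4 .
$$

Up to $O(\varepsilon^3)$, the interface dimensions are therefore

$$
\begin{aligned}
\hat\Delta_\phi&=1-\frac\varepsilon2-\frac{23}{432}\varepsilon^2,\\
\hat\Delta_{\phi^2}&=2-\frac76\varepsilon-\Big(\frac{103}{1296}+\frac{\pi^2}{18}\Big)\varepsilon^2,\\
\hat\Delta_{\phi^3}&=3-2\varepsilon-\Big(\frac{247}{216}+\frac{\pi^2}{16}\Big)\varepsilon^2 .
\end{aligned} \tag{9}
$$

The first-order terms agree with [2].

### 3.2 $O(N)$ bulk

Take $\lambda_{ijkl}=\lambda(\delta_{ij}\delta_{kl}+2\text{ perms})$ with $\lambda=\frac{\varepsilon}{N+8}+\frac{3(3N+14)}{(N+8)^3}\varepsilon^2$. On traceless tensors the linear part of (6) is multiplication by

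$$
\kappa=-\frac\varepsilon2+6\lambda-\frac{9N+114}4\lambda^2=\frac{4-N}{2(N+8)}\varepsilon+\frac{96+30N-9N^2}{4(N+8)^3}\varepsilon^2 . \tag{10}
$$

This is the known bulk dimension of the traceless cubic operator, minus $d$. For $N=4$ it equals $\varepsilon^2/96$.

**One invariant tensor.** Suppose that a symmetry fixes a traceless $h$ up to scale, with $R_{ij}=x\delta_{ij}$, $T=\tau xh$ and $I_3=\nu x^2h$. Then $I_1=3\tau^2x^2h$ and $I_2=3\tau x^2h$. The structures $U_2,U_4,U_5,K_2,K_4$ equal $\lambda xh$ times $6\tau$, $6$, $3(\tau+2)$, $3(N+2)$, $6$, respectively. Hence

$$
\frac{\beta}{h}=\kappa-\frac{\tau x}4+\lambda x\Big[\frac{3\tau}2+\frac{\pi^2}4(\tau+2)+\frac{3N-42}{32}\Big]-\frac{x^2}{128}\big(24\tau^2-6\tau+\pi^2\nu\big). \tag{11}
$$

The $F_4$ family, with $N=5,8,14,26$, obeys [10]

$$
h_{ijm}h_{klm}+2\text{ perms}=\frac{2x}{N+2}(\delta_{ij}\delta_{kl}+2\text{ perms}).
$$

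Applying this identity to one edge of $T$ and of $I_3$ gives $\tau=-\frac{N-2}{2(N+2)}$ and $\nu+2\tau^2=\frac{2(\tau+2)}{N+2}$. The fixed point has $x=4\kappa/\tau+O(\varepsilon^2)$. Through order $\varepsilon^2$, the invariant cubic operator and the field have dimensions

$$
\begin{aligned}
\hat\Delta_{\phi^3}&=3-\varepsilon-2\kappa+\kappa^2\Big[\frac{\pi^2(N^2-10N-16)}{2(N-2)^2}-\frac{9N-6}{N-2}\Big],\\
\hat\Delta_\phi&=\Delta_\phi+\frac{(N+2)(N-4)(N-6)}{8(N-2)(N+8)^2}\varepsilon^2 .
\end{aligned} \tag{12}
$$

For a free bulk the first formula holds with $\kappa=-\varepsilon/2$.

The $S_5$ tensor at $N=4$ has $\tau=2/3$ [1]. Equation (11) then has a unitary zero at $x=\varepsilon^2/16+O(\varepsilon^3)$, which merges with the trivial interface at one loop.

**Three-state Potts interfaces.** Now take

$$
W=\frac g6\,\mathrm{Re}\,(\phi_1+i\phi_2)^3 .
$$

This is the only cubic invariant of $S_3\times O(N-2)$, so its flow closes to all orders. Here $R=2g^2$ on the $(1,2)$ plane, and $T=I_1=I_2=U_2=0$. The remaining structures are $I_3=4g^4h$, $U_4=U_5=K_4=12\lambda g^2h$ and $K_2=24\lambda g^2h$. Thus

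$$
\frac{\beta_g}{g}=\kappa+\Big(\pi^2-\frac94\Big)\lambda g^2-\frac{\pi^2}{32}g^4+O\big((\varepsilon+g^2)^3\big). \tag{13}
$$

For $N=2,3$, $\kappa$ is positive and of order $\varepsilon$, and it balances the $g^4$ term. There is a unitary fixed point with

$$
g^2=\frac4\pi\sqrt{\frac{4-N}{N+8}\,\varepsilon}+O(\varepsilon),\qquad
\hat\Delta_{\phi_1^2+\phi_2^2}=2-\frac{g^2}2+O(\varepsilon). \tag{14}
$$

The zero is simple in the variable $g^2/\sqrt\varepsilon$, so it continues to all orders in $\sqrt\varepsilon$. A degenerate one-loop equation produces a $\sqrt\varepsilon$ expansion in the same way for the random Ising model [9].

The argument applies to any bulk with $O(2)\times\mathbb Z_2$ symmetry and $\kappa=2\lambda_{1111}-\varepsilon/2>0$. This includes the biconical, $O(2)\times\text{Ising}$ and $O(2)\times\text{free}$ bulks. None of these fixed points appears in the tables of [1].

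For $N=4$ the $g$ axis lies in the one-loop conformal manifold found in [1]. All three terms of (13) are then comparable. With $g^2=z\varepsilon$ the fixed-point equation is $3\pi^2z^2-(8\pi^2-18)z-1=0$. It has exactly one positive root,

$$
z=\frac{4\pi^2-9+\sqrt{(4\pi^2-9)^2+3\pi^2}}{3\pi^2}\approx2.075 . \tag{15}
$$

The root is simple, so an $S_3\times O(2)$ fixed point survives the lifting of the manifold. Its leading-order position depends on $c_{U_5}$, $c_{K_2}$ and $c_{K_4}$.

### 3.3 Three decoupled Ising models

Write $(h_{113},h_{223},h_{333})=\sqrt\varepsilon\,(a,b,c)$. This is the general coupling that is even in $\phi_1$ and in $\phi_2$. The one-loop beta functions are proportional to

$$
-\frac a6-\frac{a^2(a+c)}4,\qquad -\frac b6-\frac{b^2(b+c)}4,\qquad \frac c2-\frac{a^3+b^3+c^3}4 .
$$

They vanish on the curve $ab=\frac23$, $c=-a-b$, which was found and then discarded in [1]. On this curve $\sigma=c^2\geq\frac83$.

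The Jacobian has the tangent $(a,-b,b-a)$ as a zero mode. Its other two eigenvalues have product $(5-3\sigma)/18\neq0$, and it is self-adjoint under tensor contraction. A point of the curve can therefore continue to a fixed point only if the next-order beta function is orthogonal to the tangent. By the implicit function theorem, it continues to all orders if this projection has a simple zero there.

For each structure $Y$, write the projection as

$$
3aY_{113}-3bY_{223}+(b-a)Y_{333}=2(a^2-b^2)P_Y .
$$

The component $Y_{223}$ follows from $Y_{113}$ by exchanging $a$ and $b$. With $R_1=2a^2$, $R_2=2b^2$ and $R_3=a^2+b^2+c^2$, the contributions on the curve are as follows.

| $Y$ | $Y_{113}$ | $Y_{333}$ | $P_Y$ |
|---|---|---|---|
| $I_1$ | $-\frac83a^3-\frac49a$ | $6c^3-2(a^3+b^3)$ | $\frac83$ |
| $I_2$ | $a^3(2R_1+R_3)+a^2c(R_1+2R_3)$ | $3(a^3R_1+b^3R_2+c^3R_3)$ | $0$ |
| $I_3$ | $2a^3(a^2+c^2)$ | $c^5+3c(a^4+b^4)$ | $8\sigma^2-16\sigma+\frac{16}3$ |
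| $U_2$ | $-\frac29a$ | $2c$ | $\frac23$ |
| $U_4$ | $\frac13aR_1$ | $cR_3$ | $2\sigma-2$ |
| $U_5$ | $a^3$ | $c^3$ | $2\sigma-2$ |
| $K_2$ | $\frac13a(2R_1+R_3)$ | $cR_3$ | $4\sigma-4$ |
| $K_4$ | $\frac13a(2a^2+c^2)$ | $c^3$ | $2\sigma-\frac43$ |
| linear | $\frac{41}{324}a$ | $\frac1{108}c$ | $\frac7{36}$ |

The last row collects all order-$\varepsilon^2$ terms linear in $h$, including the shift of the bulk coupling. Adding it to the other rows, weighted by $c_Y$, gives the condition

$$
(a^2-b^2)\Big[3\pi^2(3\sigma^2-14\sigma+10)+54\sigma-70\Big]=0 . \tag{16}
$$

At $\sigma=\frac83$ the bracket equals $74-18\pi^2<0$. It therefore has exactly one root above $\frac83$, at $\sigma\approx3.28$. This root and the zero at $a=b$ are both simple.

Up to bulk symmetries, exactly two points of the curve survive. One has $D_4$ symmetry and $h^2=\frac{20}3\varepsilon$. The other has $\mathbb Z_2^2$ symmetry and $h^2=(4\sigma-4)\varepsilon\approx9.13\,\varepsilon$. Both have $h_{ijj}=0$ at leading order, a case excluded from the search in [1].

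### 3.4 Unequal bulks

A fixed point must satisfy $X^+=X^-$ as well as $\beta_W=0$. The matrix $\theta$ enters $X^+-X^-$ only through $(\lambda^++\lambda^-)_{lmij}\theta_{ij}$, which is symmetric in $l,m$. The antisymmetric part of the equation therefore constrains the leading-order couplings. It says that

$$
2\lambda^+_{lijk}\lambda^-_{mijk}-\tfrac32(\lambda^+-\lambda^-)_{lijk}h_{ajk}h_{aim}\quad\text{is symmetric in }l,m . \tag{17}
$$

This condition is invisible in the one-loop analysis of [4]. For example, take $h=0$ and two decoupled Ising models on each side, with their axes rotated by a relative angle $\alpha$. Then (17) requires $\sin4\alpha=0$.

Next put one free field on one side and the Ising model on the other. At $h=0$ this is the RG interface studied in [11]. The one-loop beta function is $-h^3/4$, which has no non-trivial zero [4]. Equations (3) and (4) give

$$
\frac{\beta_h}h=-\frac\varepsilon2+\frac32\lambda-\frac{17}{12}\lambda^2-\frac{h^2}4+\dots=\frac{17}{108}\varepsilon^2-\frac{h^2}4+\dots,
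\qquad \beta_\theta=\frac\lambda2\Big(\theta+\frac3{32}h^2+\dots\Big).
$$

Every term of $\beta_\theta$ contains $\lambda$, because graphs without bulk vertices depend only on $\hat\phi$. For $h=O(\varepsilon)$ the equation $\beta_\theta=0$ thus fixes $\theta=O(\varepsilon^2)$, and the terms omitted from $\beta_h/h$ are $O(\varepsilon^3)$. So $\phi^3$ is irrelevant on the RG interface, and there is a unitary fixed point at

$$
h^2=\frac{17}{27}\varepsilon^2+O(\varepsilon^3). \tag{18}
$$

### 3.5 Stability matrix

Here we work at one loop and scale $\varepsilon$ to one. For $N\leq2$, every bulk fixed point is a product of free, Ising and $O(2)$ models [6]. For $N=3$, nine are known: six such products and the $O(3)$, cubic and biconical models. Numerical searches find no others [7], but we know of no proof that this list is complete.

**Theorem.** *Let $\lambda$ be a real one-loop bulk fixed point. If $N=3$, assume that it is one of the nine just listed. Then at every real one-loop interface fixed point $h\neq0$ the stability matrix has a strictly negative eigenvalue. For $N\geq4$ the same holds when $\lambda$ is the average of two bulk fixed points.*

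*Proof.* For a symmetric tensor $v$, let $v_k$ be the matrix with entries $v_{ijk}$. The stability matrix is symmetric, with quadratic form

$$
Q(v)=L(v)-\tfrac34C(v),\qquad L(v)=-\tfrac12v^2+3\lambda_{ijlm}v_{ijk}v_{lmk},\qquad C(v)=\sum_{k,m}\operatorname{tr}(v_kh_mv_kh_m).
$$

The fixed-point equation gives the radial identity, also used in [3],

$$
Q(h)=-2L(h)=-\tfrac12h_{ijk}T_{ijk}. \tag{19}
$$

Our main test tensors are the Potts tensors. For a plane $\Pi$ in field space, let $v_\Pi$ be the unit tensor supported on $\Pi$ whose two slices are the Pauli matrices $\frac12\sigma_z$ and $-\frac12\sigma_x$. A symmetric $2\times2$ matrix $Z$ obeys $\sigma_zZ\sigma_z+\sigma_xZ\sigma_x=(\operatorname{tr}Z)\mathbb 1$. Hence

$$
Q(v_\Pi)=-\frac12+\frac34\lambda_\Pi-\frac3{16}\sum_m(\operatorname{tr}_\Pi h_m)^2,\qquad \lambda_\Pi=\sum_{i,j\in\Pi}\lambda_{iijj}. \tag{20}
$$

*The case $N\geq4$.* Let $a_0=\lambda_{iijj}$. Tracing the bulk fixed-point equation and using Cauchy–Schwarz gives

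$$
a_0=\lambda_{iimn}\lambda_{jjmn}+2\lambda_{ijmn}\lambda_{ijmn}\geq\frac{a_0^2}N+\frac{6a_0^2}{N(N+2)} .
$$

This is the known bound $a_0\leq N(N+2)/(N+8)$, and it also holds for averages of fixed points. The mean of $\lambda_\Pi$ over all planes is $8a_0/(N(N+2))$. Therefore

$$
\langle Q(v_\Pi)\rangle\leq\frac{4-N}{2(N+8)}-\frac3{16}\sum_m\big\langle(\operatorname{tr}_\Pi h_m)^2\big\rangle .
$$

In dimension three or more, a symmetric matrix with zero trace on every plane vanishes. The right-hand side is thus strictly negative.

*$O(N)$ bulks with $N\leq3$, and $N=1$.* For $N=1$, equation (19) gives $Q(h)=-h^4/2<0$. For the $O(2)$ and $O(3)$ models, the eigenvalues of $L$ are $\frac12$ and $\frac{4-N}{2(N+8)}$. Both are positive, so $Q(h)<0$.

*Products and the cubic model.* In a product that is not made entirely of Ising models, choose $\Pi$ spanned by fields from two different factors, not both Ising. Then $\lambda_\Pi\leq\frac13+\frac3{10}<\frac23$, and (20) is negative.

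For two or three Ising models, and for the cubic model, $\lambda_\Pi=\frac23$ on every coordinate plane. If $Q\geq0$, then $\operatorname{tr}_\Pi h_m=0$ on all these planes. For $N=3$ this forces $W\propto\phi_1\phi_2\phi_3$. That tensor has $h_{ijk}T_{ijk}>0$, contradicting (19). For $N=2$ it forces $h$ to be a Potts tensor, so $T=0$ and $h$ lies in the kernel of $L$. This is impossible, since the eigenvalues of $L$ are $\frac12$ and $-\frac16$.

*The biconical model.* Its couplings are [1]

$$
\lambda_{1111}=3\lambda_{1122}\approx0.252845,\qquad \lambda_{1133}\approx0.115098,\qquad \lambda_{3333}\approx0.20248 .
$$

We use three test tensors. Let $u$ have components $(u_{333},u_{113},u_{223})=(2,-1,-1)/\sqrt{10}$. Let $v$ be the Potts tensor of the $(1,2)$ plane. Let $w$ be the Potts tensor of a plane containing the third axis, and let $\langle\cdot\rangle$ now average over those planes.

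Write the $(1,2)$ block of $h_m$ as $p_m\mathbb 1+Z_m$ with $Z_m$ traceless, and put $q_m=h_{m33}$. Then

$$
C(v)=\sum_mp_m^2,\qquad \langle C(w)\rangle=\sum_m\Big[\tfrac14(p_m+q_m)^2+\tfrac1{16}\operatorname{tr}Z_m^2\Big],
$$

$$
10\,C(u)=\sum_m\Big[2p_m^2+\operatorname{tr}Z_m^2+4q_m^2+4p_mq_m-2(h_{m13}^2+h_{m23}^2)\Big].
$$

Since $h$ is symmetric,

$$
\sum_m(h_{m13}^2+h_{m23}^2)=2p_3^2+\operatorname{tr}Z_3^2+q_1^2+q_2^2\leq\sum_m\big(2p_m^2+\operatorname{tr}Z_m^2+q_m^2\big).
$$

It follows that $5C(u)+2C(v)+8\langle C(w)\rangle\geq3\sum_m(p_m+q_m)^2\geq0$. We also have $L(u)=-\frac12+\frac45\lambda_{1111}+\frac65\lambda_{3333}$, while $L(v)$ and $L(w)$ are given by the first two terms of (20). Hence

$$
5Q(u)+2Q(v)+8\langle Q(w)\rangle\leq-\tfrac{15}2+14\lambda_{1111}+12\lambda_{1133}+12\lambda_{3333}<-0.14 .
$$

So $Q$ takes a negative value in every case. $\square$

A strictly negative one-loop eigenvalue cannot be changed in sign by higher orders at small $\varepsilon$. Fixed points with $\varepsilon\ll h^2\ll1$, such as (14), are also unstable. For them $-\frac34C$ dominates the stability matrix, and $C(n^{\otimes3})=\sum_m(h_{mij}n_in_j)^2>0$ for some unit vector $n$.

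## 4 Conclusion

Equations (3)–(5) give the two-loop flow of a cubic interface between any two multiscalar models, for gluing matrices close to the identity. They yield order-$\varepsilon^2$ exponents and show that one-loop searches miss unitary interfaces even with two or three fields. We have not classified all such additional fixed points.

Two gaps remain in the stability question. For $N=3$ the theorem relies on the known list of bulks. It also says nothing about fixed points with $h^2\ll\varepsilon$, which can occur when a cubic operator is marginal at first order. The two examples of this kind found here, the $S_5$ interface and (18), are unstable along $h$ itself.

## Appendix A: Two-loop results

### A.1 Method

We use the background field method, which was applied to boundaries in [8]. We require correlators of fields away from the interface to be finite. Their generating functional at two loops has two parts. The first is the one-particle irreducible functional

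$$
\Gamma_2=\tfrac18\int V_{ijkl}G_{ij}G_{kl}-\tfrac1{12}\iint S_{abc}\,G_{ai}G_{bj}G_{ck}\,S_{ijk},\qquad S_{ijk}=V_{ijk}+\delta(y)W_{ijk}, \tag{21}
$$

with its counterterm graphs, evaluated on the classical solution. Here $G$ is the propagator $e^{-q|y-y'|}/2q$ dressed with insertions of $-V_{ij}-\delta(y)W_{ij}$. Couplings are not yet rescaled.

The second part consists of two renormalised one-loop graphs joined by a propagator. It is finite. At $\theta=0$ those graphs have at worst subtracted $1/|y|$ singularities, and the propagator is Lipschitz continuous.

At $\theta=0$ the classical solution has a kink at the interface:

$$
\phi_i(y)=\phi_i+|y|\,n^s_i+\tfrac12y^2\big(V^s_i-\partial_\parallel^2\phi_i\big)+\dots,\qquad n^s_i=s\phi'_i+\tfrac12W_i . \tag{22}
$$

Here $\phi'$ is the mean of the two one-sided values of $\partial_y\phi$. Varying the couplings in (1) changes the on-shell action by the interface density $\delta W-2\phi'\cdot\delta\theta\,\phi$.

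A subtracted $\ell$-loop pole $P/\varepsilon$ contributes $-\ell P$ to the beta function of this density. In particular, a contribution $\sum_sX^s\cdot n^s$ produces the $X$ terms of (3) and (4). Such derivative counterterms first appear at the order we compute, so the classical equation (22) suffices to reduce them.

Assign dimension one to $W_{ij}$ and $V_{ijk}$, and dimension two to $V_{ij}$. Terms of (21) with total dimension three diverge logarithmically at the interface. Terms of lower dimension are power divergent and can have poles through (22). Terms of higher dimension have only bulk poles. A tadpole loop without insertions vanishes at $\theta=0$.

### A.2 Logarithmically divergent graphs

For these graphs the background can be taken constant. Let $A=\mathrm{vol}(S^{d-1})/(2\pi)^d$. Its $\varepsilon$ dependence does not affect minimal subtraction, so we may set $A=1/2\pi^2$.

The one-loop terms are $\frac16\operatorname{tr}W^3\int_q1/8q^3$ and $-\frac12\bar V_{ij}W_{ij}\int_q1/4q^3$. They give the one-loop part of (3).

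Let $r=|\mathbf p+\mathbf q|$. Prolate spheroidal coordinates give

$$
\int_p\frac{f(p+r)}{pr}=A\Big(\frac q2\Big)^{d-2}\int_1^\infty d\xi\,(\xi^2-1)^{-\varepsilon/2}f(q\xi).
$$

Up to $O(\varepsilon)$ it follows that

$$
J_1=\int_p\frac1{4pr}=-\frac{Aq}8,\qquad
J_2=\int_p\frac1{2pr(p+r+q)}=\frac{Aq^{-\varepsilon}}{4\varepsilon},\qquad
J_3=\int_p\frac q{2pr(p+r+q)^2}=\frac A8 .
$$

In three dimensions the angular mean of $1/r$ is $1/\max(p,q)$. This gives the first of the next three integrals, and the other two are standard:

$$
J_4=\int_p\frac1{8p^2r}=\frac{Aq^{-\varepsilon}}8\Big(\frac1\varepsilon+1\Big),\qquad
J_5=\int_p\frac1{4p^2(p+q)}=\frac{Aq^{-\varepsilon}}{4\varepsilon},\qquad
J_6=\int_p\frac1{16p^2r^2}=\frac{\pi^2A}{64q}.
$$

Finally, the three-dimensional measure is $\frac A{2q}\,pr\,dp\,dr$, so

$$
J_7=\int_p\frac1{4p^2r(p+r+q)}=\frac A{8q}\int_0^\infty\frac{dp}p\ln\frac{p+q}{\max(p,q)}=\frac{\pi^2A}{48q}.
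$$

A single bulk vertex is integrated using $\int dy\,e^{-m|y|}=2/m$, and it enters through $\bar V$. With two bulk vertices we separate the regions where they lie on the same side and on opposite sides. Putting $\rho=p+r$, the normal integrals are as follows.

| Graph | Integrand | Same side | Opposite sides |
|---|---|---|---|
| $S_1$ | $e^{-q\lvert y\rvert-q\lvert y'\rvert-\rho\lvert y-y'\rvert}$ | $\frac2{q(q+\rho)}$ | $\frac2{(q+\rho)^2}$ |
| $S_2$ | $e^{-\rho\lvert y\rvert-q\lvert y'\rvert-q\lvert y-y'\rvert}$ | $\frac1{q(q+\rho)}+\frac2{(q+\rho)^2}$ | $\frac1{q(q+\rho)}$ |
| $B_2$ | $e^{-2p\lvert y\rvert-2q\lvert y-y'\rvert}$ | $\frac1{pq}-\frac1{2q(p+q)}$ | $\frac1{2q(p+q)}$ |

These multiply $\frac12\sum_sV^sV^s$ and $\frac12\sum_sV^sV^{-s}$, respectively.

Each graph in Table 2 is now a tensor structure times $w\int_qF(q)$. The weight $w$ comes from expanding (21), and

$$
F(q)=Aq^{-3-\varepsilon}\Big(\frac\alpha\varepsilon+\alpha_0+O(\varepsilon)\Big).
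$$

The line carrying $q$ lies in no divergent subgraph, so we may regulate the infrared by $q>1$. Adding the counterterm graph leaves the poles

$$
wA^2\Big[\frac1{2\varepsilon}\Big(\frac\alpha\varepsilon+\alpha_0\Big)-\frac\alpha{\varepsilon^2}\Big].
$$

The coefficient in $\beta_W$ is therefore $-wA^2\alpha_0$. Rescaling the couplings replaces $A^2$ by $4$, $16$ or $64$ for graphs with zero, one or two bulk vertices.

**Table 2.** Logarithmically divergent graphs.

| Graph | Structure | $w$ | $F$ | Coefficient |
|---|---|---|---|---|
| $I_1$ | $W_{abc}W_{ijc}W_{ai}(W^2)_{bj}$ | $1/2$ | $J_4/8q^3$ | $-1/32$ |
| $I_2$ | $R_{ab}W_{ac}(W^2)_{cb}$ | $1/4$ | $J_1/16q^4$ | $1/128$ |
| $I_3$ | $W_{abc}W_{ijk}W_{ai}W_{bj}W_{ck}$ | $1/12$ | $J_6/4q^2$ | $-\pi^2/768$ |
| $U_1$ | $W_{ajk}(W^2)_{ai}\bar V_{ijk}$ | $-1/2$ | $J_2/8q^3$ | $0$ |
| $U_2$ | $W_{abc}W_{ijc}W_{ai}\bar V_{bj}$ | $-1/2$ | $J_4/4q^3$ | $1/4$ |
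| $U_3$ | $\bar V_{ijkl}W_{ij}(W^2)_{kl}$ | $-1/4$ | $J_5/8q^3$ | $0$ |
| $U_4$ | $R_{ab}W_{ac}\bar V_{cb}$ | $-1/2$ | $J_1/8q^4$ | $-1/8$ |
| $U_5$ | $W_{abk}W_{ai}W_{bj}\bar V_{ijk}$ | $-1/2$ | $J_7/4q^2$ | $\pi^2/24$ |
| $S_1$, same | $W_{ij}V_{ikl}V_{jkl}$ | $1/4$ | $J_2/4q^3$ | $0$ |
| $S_1$, opposite | $W_{ij}V_{ikl}V_{jkl}$ | $1/4$ | $J_3/4q^3$ | $-1/2$ |
| $S_2$, same | $W_{ijk}V_{ijl}V_{kl}$ | $1/2$ | $(J_2+2J_3)/8q^3$ | $-1$ |
| $S_2$, opposite | $W_{ijk}V_{ijl}V_{kl}$ | $1/2$ | $J_2/8q^3$ | $0$ |
| $B_2$, opposite | $W_{ij}V_{ijkl}V_{kl}$ | $1/4$ | $J_5/8q^3$ | $0$ |

The sum of the two regions of $B_2$ factorises into one-loop integrals, so it has no simple pole after subtraction. The same-side region of $B_2$ therefore contributes zero as well.

### A.3 Power divergent graphs

The graph $K_1$ and the pure interface graphs of dimension below three depend only on the field at $y=0$. An overall pole would be a total derivative or would contain an odd number of parallel derivatives. These graphs do not contribute.

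For the others we need the Fourier transforms of $e^{-q|y|}/2q$ and $e^{-q|y|}/4q^2$ at $d=3$:

$$
g_0=\frac1{4\pi^2(\mathbf x^2+y^2)},\qquad g_1=\frac{\arctan(|\mathbf x|/|y|)}{8\pi^2|\mathbf x|}.
$$

Elementary integration gives

$$
\int d^3\mathbf x\,g_0^3=\frac1{256\pi^4|y|^3},\qquad
\int d^3\mathbf x\,g_0^2g_1=\frac1{256\pi^4y^2},\qquad
\int_q\frac{J_1\,e^{-2q|y|}}{4q^2}=-\frac1{512\pi^4y^2}. \tag{23}
$$

Away from $d=3$, each kernel is multiplied by $|y|^{2\varepsilon}(1+O(\varepsilon))$. The powers of $\pi$ below disappear when the couplings are rescaled.

**The graphs $K_2$, $K_3$ and $K_4$.** The weight is $\frac14$ for $K_2$, and $\frac12$ for $K_3$ and $K_4$ together. They contribute

$$
\int\frac{dy\,|y|^{-2+2\varepsilon}}{64\pi^4}\Big[-\tfrac1{32}R_{ij}V^s_{ij}(\phi(y))+\tfrac18W_{ajk}W_{ai}(\phi(0))V^s_{ijk}(\phi(y))\Big].
$$

At non-zero parallel momentum the second kernel also has a $|y|^{-1+\varepsilon}$ term. That term is the one-loop subdivergence, and its counterterm removes the pole. The overall pole comes from $|y|n^s$ in (22), with $\int_0dy\,y^{-1+2\varepsilon}\to1/2\varepsilon$ on each side. This gives the first two terms of (5).

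For equal bulks, only the kink contributes. A leg leaving the bulk vertex has a kink if it ends on the interface, but not if it ends at an external bulk point. This is why $K_4$ contributes and $K_3$ does not. It also explains the factor of two in $K_2$, since the integral in [1] gives both legs a kink.

**The graph $E$.** The one-point graph, which determines $\langle\phi\rangle$ in [2], contributes

$$
-\frac16W_{ijk}\int\frac{dy\,|y|^{-3+2\varepsilon}}{256\pi^4}\,V^s_{ijk}(\phi(y)).
$$

Its pole comes from $\frac12y^2V^s_l$ in (22), the parallel derivatives being total derivatives. This gives the last term of (3), $\frac1{12}\sum_sW_{ijk}V^s_{ijkl}V^s_l$. In the three-point function it is the reducible graph with $\langle\phi\rangle$ attached to a quartic vertex.

**The graph $M$.** Let $f^s(t)=V^s_{ijk}(\phi(st))$ for $t>0$. The sunset graph has weight $-\frac1{12}$ and the first kernel of (23), evaluated at $y-y'$. Its poles follow from

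$$
\int_0^\infty\!\!\int_0^\infty\frac{f^s(t)f^s(t')\,dt\,dt'}{|t-t'|^{3-2\varepsilon}}\to\frac1{2\varepsilon}\int_0^\infty f^s\ddot f^s\,dt,
$$

$$
2\int_0^\infty\!\!\int_0^\infty\frac{f^+(t)f^-(t')\,dt\,dt'}{(t+t')^{3-2\varepsilon}}\to\frac1{2\varepsilon}\sum_sf^{-s}(0)\dot f^s(0).
$$

With parallel derivatives restored, the first pole has the form $\phi\,\partial^2\phi$. The bulk renormalisations of $\phi$ and $\lambda^s$ absorb it and leave no interface term. In the second, $\dot f^s(0)=V^s_{ijkl}n^s_l$. This gives the third term of (5).

### A.4 Terms linear in $\theta$

Since $\theta=O(\varepsilon)$, these terms are needed only at one loop. We solve the gluing conditions to first order in $\theta$. The interface propagator is unchanged, and the bulk-to-interface propagator is multiplied by $1+s\theta$. The second change accounts for the factors $e^{s\theta}$ in $\bar V$.

Between two points on side $s$, the propagator acquires the reflected term $s(\theta+\theta^T)\,e^{-q(|y|+|y'|)}/2q$. The one-loop tadpole therefore no longer vanishes, and it contributes

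$$
\int\frac{dy\,|y|^{-2+\varepsilon}}{16\pi^2}\;s\,\theta_{ij}V^s_{ij}(\phi(y)).
$$

After rescaling, its pole is $\frac1\varepsilon\sum_ss\,\theta_{ij}V^s_{ijl}n^s_l$. This gives the last term of (5) and completes the derivation of (3)–(5).
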